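\documentclass[a4paper,11pt]{article}

\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,xspace}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\iset}{\mathcal{S}}
\newcommand{\oset}{\mathcal{U}}
\newcommand{\fset}{\mathcal{F}}
\newcommand{\conf}[1]{\textsf{C#1}}
\newcommand{\SegInt}{\textsc{SegInt}\xspace}
\newcommand{\BoxInt}{\textsc{BoxInt}\xspace}

\title{Finding Pairwise Intersections in a Query Rectangle\\ by Filtering Search}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We study how to store $n$ axis-parallel boxes in $\mathbb{R}^d$ so
  that the $k$ pairs of boxes having a common point in an axis-parallel
  query box can be listed quickly. Oh and Ahn showed that in the plane
  $O(n\log n)$ space suffices for $O(\log n+k)$ query time. We give a
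  short proof of their theorem which uses only textbook intersection
  searching structures, without modification. We store $O(n\log n)$
  pairs explicitly, and search for the other partners of a rectangle
  only after $\log n$ of them have been found. We also give a short proof
  of their trade-off for constant $d>2$, namely
  $O(n^{\delta d-2\delta+1}\log n)$ space and
  $O((n^{1-\delta}+k)\log^{d-1}n)$ query time, for every constant
  $0<\delta<1$.
\end{abstract}

\section{Introduction}
In most range searching problems, whether an input object is reported
depends only on that object and the query~\cite{AE}. This paper concerns
a problem in which the answers are pairs of objects.
\begin{quote}
  Store a set $\iset$ of $n$ axis-parallel boxes in $\mathbb{R}^d$ so
  that, for any axis-parallel box $Q$, one can list the pairs of boxes of
  $\iset$ that have a common point in $Q$.
\end{quote}
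Storing all intersecting pairs may take quadratic space. Retrieving all
boxes that meet $Q$ may take linear time even if the number $k$ of
answers is zero. The aim is to avoid both costs. As in the earlier work,
we measure space and query time; all structures below can plainly be
built in polynomial time.

\paragraph{Previous Work.}
The case of horizontal and vertical segments was studied by
Gupta~\cite{Gupta} and by Rahul et al.~\cite{Rahul}, the latter obtaining
$O(n\log n)$ space and $O(\log n+k)$ query time. For rectangles, de Berg
et al.~\cite{BGM} obtained $O(n\log n)$ space and $O((k+1)\log n)$ query
time. They find $O(k+1)$ \emph{seed} rectangles, including one from every
answer, and perform an intersection query for each seed. They also gave a
structure of size $O(n\sqrt n\log n)$ for $d=3$.

Oh and Ahn~\cite{OA} reduced the planar query time to $O(\log n+k)$ and
gave a trade-off in every constant dimension. Theirs is the only proof of
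the planar bound that we know of. It avoids a logarithmic search per
answer by adding pointers to the interiors of Chazelle's hive-graph and
point enclosure structures, and it uses four-sided range reporting in
$\mathbb{R}^3$. The hardest of its five configurations further requires a
segment tree with canonical nodes, trimmed rectangles, a charging
argument, and a persistent list at each node.

\paragraph{Our Result.}
We reprove both theorems of Oh and Ahn, with the same worst-case bounds
and without this machinery. In the plane, the point is that a rectangle
with $\log n$ known partners can pay for its own intersection query. It
is therefore enough to find, for each answer, either the answer itself or
$\log n$ answers involving one of its two rectangles. This weaker task is
solved by truncated lists and by the pairs that come within $\log n$
positions of each other in a plane sweep. These \emph{close pairs} take
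the place of the whole segment tree construction. In higher dimensions, a
pigeonhole argument yields a small set of witness points, which makes the
pair finding structure of~\cite{OA} unnecessary.

Several ingredients are borrowed. Charging a search to the output is
Chazelle's \emph{filtering search}~\cite{Chazelle}. Seeds, witnesses,
long and short boxes, and the case distinction between our \conf3 and
\conf4 come from de Berg et al.~\cite{BGM}. Our stretches are a variant
of those of Oh and Ahn, and the grid and the recursion on the dimension
follow their paper. No result of~\cite{BGM,Gupta,OA,Rahul} is used in the
proofs.

\medskip
Let $\iset=\{S_1,\ldots,S_n\}$ with $n\ge2$. Boxes are closed and may be
degenerate, and a pair $(S_i,S_j)$ is unordered, with $i\ne j$. We write
$I(i,j)=S_i\cap S_j$. For a query $Q$, let $\oset$ be the set of pairs
with $I(i,j)\cap Q\neq\emptyset$, so that $k=|\oset|$. The \emph{low
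corner} of a box is its point of minimum coordinates. The low corner
$c(i,j)$ of an intersecting pair is that of $I(i,j)$.

We may assume \emph{general position}: on each axis, the endpoints of the
projections of the input boxes and of $Q$ are all distinct. To arrange
this, replace the $2n$ input endpoints by their ranks $1,\ldots,2n$,
putting lower endpoints first in case of ties. Replace a query interval
$[a,b]$, in $O(\log n)$ time, by $[\alpha+\frac13,\beta+\frac23]$, where
$\alpha$ input endpoints are smaller than $a$ and $\beta$ are at most
$b$. Intervals have a common point exactly when no lower endpoint exceeds
an upper endpoint, so $\oset$ is unchanged.

Our algorithms may find a pair a constant number of times. Repetitions
are removed in linear time by bucketing the pairs by their smaller index
and marking the larger indices within each bucket. This needs $O(1)$
scratch fields per box, which are reset after use.

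\section{Planar Case}\label{sec:planar}
In this section $d=2$ and $\lambda=\lceil\log_2 n\rceil$. We denote the
low corner of $Q$ by $q$ and the left side of $Q$ by $\ell$.

\subsection{Configurations of an Intersecting Pair}
By general position, a low corner $c(i,j)$ lies on exactly one bottom
side and exactly one left side of the input rectangles, and each of these
sides belongs to $S_i$ or $S_j$. For a bottom or left side $e$, let
$L(e)$ be the list of the pairs whose low corners lie on $e$, sorted
along $e$ with ties broken arbitrarily. Thus every intersecting pair
occurs in two lists, and every pair in $L(e)$ involves the rectangle to
which $e$ belongs.

If $L(e)$ is nonempty, the \emph{stretch} of $e$ is the segment, possibly
a point, between the low corners of its first and last pairs. A stretch
\emph{crosses} $Q$ if it meets $Q$ but has no endpoint in $Q$. It then
passes through two opposite sides of $Q$.

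\begin{observation}\label{obs:config}
  Every pair $(S_i,S_j)\in\oset$ is in at least one of four
  configurations.
  \begin{itemize}
  \item \conf1. $I(i,j)$ meets the left or bottom side of $Q$, and
    $q\in S_i\cup S_j$.
  \item \conf2. $I(i,j)$ meets the left or bottom side of $Q$, and
    $q\notin S_i\cup S_j$.
  \item \conf3. $c(i,j)\in Q$, and a stretch containing $c(i,j)$ has an
    endpoint in $Q$.
  \item \conf4. $c(i,j)\in Q$, and both stretches containing $c(i,j)$
    cross $Q$.
  \end{itemize}
\end{observation}
\begin{proof}
  The low corner of $I(i,j)\cap Q$ is the coordinatewise maximum of
  $c(i,j)$ and $q$. Either it shares a coordinate with $q$, which gives
  \conf1 or \conf2, or it equals $c(i,j)$, which gives \conf3 or \conf4.
\end{proof}

\subsection{Data Structures}\label{sec:ds}
We use two standard structures as black boxes.

\paragraph{Orthogonal Segment Intersection: {\mdseries\SegInt}.}
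A collection of $N$ horizontal segments, which may overlap or be points,
can be stored in $O(N)$ space so that those meeting a vertical query
segment are listed from bottom to top. The listing can be stopped at any
moment, and takes $O(\log N+K)$ time if $K$ segments have been
listed~\cite{Chazelle,ST}. (In the form given by~\cite{ST}, a query is an
in-order traversal in one version of a persistent search tree.)

\paragraph{Box Intersection: {\mdseries\BoxInt}.}
A collection of $N$ rectangles, possibly degenerate, can be stored in
$O(N\log N)$ space so that the $K$ rectangles meeting a query rectangle
are reported in $O(\log N+K)$ time. Indeed, two rectangles meet exactly
when one contains the low corner of the other or the left side of one
meets the bottom side of the other. So a query consists of point
enclosure, range reporting and segment intersection queries, all of which
are solved within these bounds in~\cite{Chazelle}.

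\paragraph{Close Pairs.}
Sweep a vertical line from left to right, and keep the rectangles it
meets in a \emph{sweep list}, in increasing order of the heights of their
bottom sides. Two rectangles are \emph{close} if at some moment both are
in the list and their positions differ by at most $\lambda$.

\begin{lemma}\label{lem:close}
  There are at most $3\lambda n$ close pairs.
\end{lemma}
\begin{proof}
  An insertion creates at most $2\lambda$ close pairs, since each of them
  involves the new rectangle. A deletion creates at most $\lambda$, since
  each of them was at distance exactly $\lambda+1$ with the deleted
  rectangle in between.
\end{proof}

\paragraph{The Structure.}
We store
\begin{itemize}
\item the first $\lambda$ and the last $\lambda$ entries of every list
  $L(e)$ (the whole list if it is shorter);
\item \BoxInt on $\iset$, and \BoxInt on the endpoints of the stretches,
  where each endpoint refers to its end of its list;
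\item three copies of \SegInt: on the bottom sides of the rectangles, on
  the horizontal stretches, and on the bottom sides of $I(i,j)$ for all
  close pairs with $I(i,j)\neq\emptyset$;
\item the same three copies with the roles of the two axes exchanged.
\end{itemize}
There are at most $2n$ lists and stretches, and \SegInt has linear size.
By Lemma~\ref{lem:close}, the total size is $O(n\log n)$.

\subsection{Query Algorithm}
We first collect a set $\fset\subseteq\oset$ of pairs. A rectangle is
\emph{heavy} if it occurs in at least $\lambda$ pairs of $\fset$. A pair
is \emph{settled} if it is in $\fset$ or one of its rectangles is heavy;
it remains settled when $\fset$ grows. We settle the pairs of each
configuration in $O(\log n+k)$ time. For \conf1 and \conf2 we treat the
pairs for which $I(i,j)$ meets $\ell$. The bottom side of $Q$ is treated
in the same way with the axes exchanged.

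\paragraph{Settling \conf1-pairs.}
Find the set $A$ of rectangles containing $q$ with \BoxInt, and add all
pairs within $A$ to $\fset$. These pairs are in $\oset$, so $|A|\le k+1$.
The segments $\ell\cap S$ with $S\in A$ all start at $q$. If
$A\neq\emptyset$, use \SegInt to list upward the bottom sides of the
input rectangles that meet the longest of these segments. They lie above
$q$, so their rectangles are not in $A$. For each $S\in A$, the sides
meeting $\ell\cap S$ form a prefix of this list. Scan the prefix, and add
to $\fset$ the pair formed by $S$ and the rectangle of each side in it.

Every listed side is used, and the pairs added are distinct members of
$\oset$. Hence the time is $O(\log n+k)$. If a rectangle meets
$\ell\cap S$ for some $S\in A$, then it contains $q$ or its bottom side
meets $\ell\cap S$. So every \conf1-pair is added.

\paragraph{Settling \conf2-pairs.}
With one \SegInt query, find the close pairs for which the bottom side of
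the intersection meets $\ell$, and add them to $\fset$. They are in
$\oset$, so the time is $O(\log n+k)$.

Let $(S_i,S_j)$ be a \conf2-pair. Both rectangles meet $\ell$ and miss
$q$, so both bottom sides meet $\ell$. Say that of $S_i$ is the lower
one. Since the rectangles intersect, the part of $\ell$ between these two
sides lies in $S_i$. Consider the sweep list when the sweep line contains
$\ell$, and let $S_t$ be any rectangle after $S_i$, up to and including
$S_j$. The bottom side of $S_t$ meets that part of $\ell$, and hence so
does the bottom side of $I(i,t)$. Thus $(S_i,S_t)$ is added whenever
$S_t$ is at most $\lambda$ positions after $S_i$. It follows that
$(S_i,S_j)$ is added or $S_i$ is heavy.

\paragraph{Settling \conf3-pairs.}
Find the stretch endpoints in $Q$ with \BoxInt. For each of them, scan
its list from the corresponding end, adding pairs to $\fset$ as long as
their low corners lie in $Q$, and stopping after at most $\lambda$ pairs.
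Every scan adds at least one pair. Every pair added is in $\oset$, and it
is added at most four times, since it is in two lists with two ends each.
Therefore
\begin{equation}\label{eq:ends}
  \text{$Q$ contains at most $4k$ stretch endpoints,}
\end{equation}
counted with multiplicity, and the time is $O(\log n+k)$.

For a \conf3-pair, there is a side $e$ such that $Q$ contains the part of
the stretch of $e$ from one endpoint to $c(i,j)$. The scan from this
endpoint either reaches $(S_i,S_j)$ or adds $\lambda$ pairs of $L(e)$. In
the latter case the rectangle of $e$, which is $S_i$ or $S_j$, is heavy.

\paragraph{Settling \conf4-pairs.}
Let $H$ and $V$ be the sets of horizontal and vertical stretches crossing
$Q$. Any $h\in H$ and $v\in V$ meet at a point of $Q$ that is an endpoint
of neither. So they lie on a bottom side and a left side of two different
rectangles, and this point is the low corner of that pair. The low corner
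determines $h$ and $v$. Thus $H\times V$ corresponds bijectively to the
set of \conf4-pairs, and $|H|\,|V|\le k$.

The horizontal stretches meeting $\ell$ are those of $H$ and,
by~\eqref{eq:ends}, at most $4k$ others. List them with \SegInt until a
member of $H$ appears or the listing ends. This decides in $O(\log n+k)$
time whether $H$ is empty. Do the same for $V$, using the bottom side of
$Q$. If either set is empty, there is no \conf4-pair. Otherwise
$|H|,|V|\le k$, so in $O(\log n+k)$ time we can finish both listings and
add all \conf4-pairs to $\fset$.

\paragraph{Reporting All Pairs.}
Remove the repetitions from $\fset$ and find the heavy rectangles by
counting, in $O(k)$ time. For each heavy rectangle $S$, query \BoxInt on
$\iset$ with $S\cap Q$. This gives exactly the pairs of $\oset$ that
involve $S$. By Observation~\ref{obs:config} every pair of $\oset$ is
settled, so these pairs together with $\fset$ make up $\oset$.

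There are at most $2k/\lambda$ heavy rectangles, and each pair is found
by at most two of their queries. These queries therefore take
$O((k/\lambda)\log n+k)=O(k)$ time in total. This proves the planar
theorem of Oh and Ahn.

\begin{theorem}\label{thm:planar}
  Any $n$ axis-parallel rectangles in the plane can be stored in
  $O(n\log n)$ space so that, given an axis-parallel rectangle $Q$, the
  $k$ pairs of them having a common point in $Q$ are reported in
  $O(\log n+k)$ time.
\end{theorem}

\section{Higher Dimensional Case}\label{sec:high}
Fix a constant $0<\delta<1$. We show by induction on $d$ that
$O(n^{1+(d-2)\delta}\log n)$ space suffices for
$O((n^{1-\delta}+k)\log^{d-1}n)$ query time. For $d=2$ this follows from
Theorem~\ref{thm:planar}, so let $d\ge3$.

\subsection{Data Structure}
\paragraph{Box Intersection.}
We store $\iset$ in the $d$-dimensional version of \BoxInt, which has size
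$O(n\log^{d-1}n)$ and reports the $K$ boxes meeting a query box in
$O(\log^{d-1}n+K)$ time. It is obtained from the planar version in the
usual way~\cite{book}. Two intervals meet exactly when one contains the
lower endpoint of the other, so each further axis is handled by a range
tree and a segment tree, at the cost of a logarithmic factor in the space
and in the search time.

\paragraph{Slabs and Grid Cells.}
Let $m=\lceil n^{1-\delta}\rceil$. After the reduction to ranks, all
coordinates lie in the $O(n^\delta)$ intervals $[sm,(s+1)m)$ with
$s=0,\ldots,\lfloor 2n/m\rfloor$. An \emph{$x_t$-slab} is the set of
points whose $t$th coordinate lies in one such interval $J$. A \emph{grid
cell} is an intersection of $d$ slabs, one for each axis.

A box is \emph{short} in this slab if its projection onto the $x_t$-axis
has an endpoint in $J$, and \emph{long} if the projection contains $J$.
Every box meeting the slab is short or long, and at most $m$ input boxes
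are short. For each slab we store a list of its short boxes. We also
store the $(d-1)$-dimensional structure for our problem on its long
boxes, with their $t$th coordinates dropped.

\paragraph{Witnesses.}
Each coordinate of $c(i,j)$ is the corresponding coordinate of the low
corner of $S_i$ or of $S_j$. We say that $S_i$ \emph{owns} $c(i,j)$ if it
supplies at least two coordinates. Since $d\ge3$, at least one of $S_i$
and $S_j$ owns $c(i,j)$. For each box $S$ and each grid cell containing a
point owned by $S$, choose one such point as a \emph{witness}, and label
it with $S$.

The points owned by $S$ lie on $\binom d2$ axis-parallel flats of
dimension $d-2$, and each flat meets $O(n^{(d-2)\delta})$ cells. So the
number of witnesses is $N=O(n^{1+(d-2)\delta})$. Bentley and
Maurer~\cite{BM} showed that, for fixed $d$ and $\varepsilon>0$, any $N$
points in $\mathbb{R}^d$ can be stored in $O(N)$ space so that the $K$
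points in a query box are reported in $O(N^\varepsilon+K)$ time. We store
the witnesses in this way with $\varepsilon=(1-\delta)/d$, so that
$N^\varepsilon=O(n^{1-\delta})$.

\begin{lemma}\label{lem:size}
  The data structure uses $O(n^{1+(d-2)\delta}\log n)$ space.
\end{lemma}
\begin{proof}
  By induction, each of the $O(n^\delta)$ slabs uses
  $O(n^{1+(d-3)\delta}\log n)$ space. The witnesses and \BoxInt use
  $O(n^{1+(d-2)\delta})$ space, since $(d-2)\delta>0$.
\end{proof}

\subsection{Query Algorithm}
For each $t$, the two facets of $Q$ orthogonal to the $x_t$-axis each lie
in an $x_t$-slab. Call these at most $2d$ slabs the \emph{boundary
slabs}. A box is a \emph{seed} if it is short in a boundary slab or is
the label of a witness in $Q$.

For each seed $S$ meeting $Q$, we query \BoxInt with $S\cap Q$, which
gives the pairs of $\oset$ involving $S$. For each boundary slab, we
query its $(d-1)$-dimensional structure with the projection of $Q$. On
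the dropped axis, $Q$ and all long boxes of the slab have a coordinate in
common. So this query gives exactly the pairs of $\oset$ in which both
boxes are long in the slab. To see that every $(S_i,S_j)\in\oset$ is
found, consider two cases.

\paragraph{Case 1: $I(i,j)$ Meets a Boundary Slab.}
Both boxes meet this slab. Either one of them is short in it, and hence
a seed, or both are long, and the recursive query finds the pair.

\paragraph{Case 2: $I(i,j)$ Meets No Boundary Slab.}
Since $I(i,j)$ meets $Q$, it lies between the two boundary slabs of each
axis. Hence the grid cell containing $c(i,j)$ is contained in $Q$. One of
$S_i$ and $S_j$ owns $c(i,j)$. That box labels a witness in this cell, so
it is a seed.

\paragraph{Analysis of the Running Time.}
A witness in $Q$ is the low corner of a pair of $\oset$, labelled with
one of its two boxes. So $Q$ contains at most $2k$ witnesses. There are
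thus at most $2dm+2k$ seeds, and we find them in $O(n^{1-\delta}+k)$
time. Querying each seed once takes $O((n^{1-\delta}+k)\log^{d-1}n)$ time
in total, as each pair is found at most twice. Each of the at most $2d$
recursive queries has at most $n$ boxes and at most $k$ answers, so by
induction it takes $O((n^{1-\delta}+k)\log^{d-2}n)$ time. Together with
Lemma~\ref{lem:size}, this completes the induction. We obtain the second
theorem of Oh and Ahn, which is stated in~\cite{OA} for $1/d\le\delta<1$.

\begin{theorem}\label{thm:high}
  Let $d\ge2$ and $0<\delta<1$ be constants. Any $n$ axis-parallel boxes
  in $\mathbb{R}^d$ can be stored in $O(n^{\delta d-2\delta+1}\log n)$
  space so that, given an axis-parallel box $Q$, the $k$ pairs of them
  having a common point in $Q$ are reported in
  $O(n^{1-\delta}\log^{d-1}n+k\log^{d-1}n)$ time.
\end{theorem}

\end{document}
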